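\documentclass[10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal constants in resolvent estimates with hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic trapping is known in many settings to give cutoff resolvent norms of order $k^{-1}\log k$. We find the asymptotics of this norm on all surfaces with Euclidean ends and hyperbolic trapped set, and for normally hyperbolic trapping of codimension two in any dimension. For a cutoff equal to one near the trapped set, the norm is asymptotic to $(\pi\lambda_*)^{-1}k^{-1}\log k$, where $\lambda_*$ is the smallest positive Lyapunov exponent of an invariant measure. We give the constant for an arbitrary cutoff. We also show that, at a small depth $\nu$ below the real axis, the norm is $k^{-1+\nu/\lambda_*+o(1)}$.
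\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\ge2$ with Euclidean ends, and let $R(k)=(-\Delta_g-k^2)^{-1}$ be the outgoing resolvent. In the absence of trapping, Galkowski, Spence and Wunsch \cite{GSW} showed that the best constant in $\|\chi R(k)\chi\|\le Ck^{-1}$, for cutoffs to a large ball, is $1/\pi$ times the length of the longest geodesic segment in the ball. They obtained it by comparing the resolvent with a Volterra operator along each ray. When there is trapping this length is infinite. For hyperbolic trapping the estimate becomes
\[
\|\chi R(k)\chi\|_{L^2\to L^2}\le C\,\frac{\log k}{k},
\]
and this order of growth is optimal \cite{BBR}. The best value of $C$ has remained undetermined, as has the power of $k$ in the corresponding estimate below the real axis. We determine both.

Let $\varphi_t$ be the unit speed geodesic flow on $\Sigma=S^*M$, and let $K$ be the union of its bounded trajectories. We make the following assumption.

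\medskip\noindent\textbf{(H)} The set $K$ is nonempty, and over $K$ there is a continuous invariant splitting $T\Sigma=E_0\oplus E_u\oplus E_s$. The bundles $E_u$ and $E_s$ are lines, contracted exponentially in negative and positive time respectively. Moreover, either
\begin{enumerate}
\item[(i)] $n=2$ and $E_0$ is the flow direction; or
\item[(ii)] $K$ is a smooth submanifold, $E_0=TK$, and $\|d\varphi_t|_{E_0}\|\le C_\e e^{\e|t|}$ for all $\e>0$.
\end{enumerate}

\medskip\noindent
Case (i) allows an arbitrary hyperbolic trapped set on a surface, with no condition on its dimension or pressure. Case (ii) includes nondegenerate necks of warped products, which model photon spheres. For $\rho\in K$ and an invariant probability measure $\mu$ on $K$, put
\begin{equation}\label{e:lambda}
J_t(\rho):=\|d\varphi_t(\rho)|_{E_u}\|,\qquad \lambda(\mu):=\int\log J_1\,d\mu,\qquad \lambda_*:=\min_\mu\lambda(\mu)>0.
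\end{equation}
All operator norms are taken on $L^2$. We say that $\chi=1$ near $K$ if this holds near the projection of $K$ to $M$.

\begin{theorem}\label{t:1}
Assume \textup{(H)}. For every real-valued $\chi\in C_c^\infty(M)$,
\begin{equation}\label{e:main}
\lim_{k\to\infty}\frac{k}{\log k}\,\|\chi R(k)\chi\|=\frac1\pi\max_\mu\frac{\int\chi^2\,d\mu}{\lambda(\mu)}.
\end{equation}
In particular, the limit is $1/(\pi\lambda_*)$ if $\chi=1$ near $K$.
\end{theorem}

\begin{theorem}\label{t:2}
Assume \textup{(H)}. There are $\nu_0,k_0>0$ such that $R$ has no poles $k-i\nu$ with $k\ge k_0$ and $0\le\nu\le\nu_0$. For such $\nu$, and for $\chi\in C_c^\infty(M;[0,1])$ equal to $1$ near $K$,
\[
\|\chi R(k-i\nu)\chi\|=k^{-1+\nu/\lambda_*+o(1)},\qquad k\to\infty.
\]
\end{theorem}

Thus the formula of \cite{GSW} survives trapping, with the longest ray replaced by the length $\lambda_*^{-1}\log k$. Only the least unstable trapped orbits matter. The dimension, entropy and escape rate of $K$ do not enter.

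\subsection{Semiclassical operators}\label{s:general}
The dependence on $\chi$ in \eqref{e:main} will come from a change of time, so we work with a larger class of operators. This class also includes Schr\"odinger operators with compactly supported potentials.

Let $r$ be a proper smooth function on $M$ which equals the Euclidean radius on the ends $\{r\ge R_1\}$. Let $P$ be a self-adjoint semiclassical differential operator of order two, with smooth coefficients depending polynomially on $h$. Assume that its principal symbol satisfies $p\ge c|\xi|^2-C$, and that $P=-h^2\Delta-1$ on the ends. Assume also that $dp\neq0$ on $\Sigma:=p^{-1}(0)$ and that $\Sigma$ has no compact component. Define $K$, (H) and \eqref{e:lambda} using the flow $\varphi_t=\exp(tH_p)$. Write $R_P(z)$ for the continuation of $(P-z)^{-1}$ from $\Im z>0$, and set
\[
\ell:=\log(1/h),\qquad T:=\ell/\lambda_*.
\]

\begin{theorem}\label{t:3}
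Assume \textup{(H)}, and let $\chi\in C_c^\infty(M;[0,1])$ equal $1$ near $K$. Then, as $h\to0$,
\begin{equation}\label{e:axis}
\|\chi R_P(0)\chi\|=\Big(\frac2\pi+o(1)\Big)\frac Th.
\end{equation}
Moreover, there is $\gamma_0>0$ with the following property. If $|z|\le Ch$, $\Im z=-\gamma h$, $0\le\gamma\le\gamma_0$ and $h$ is small, then $z$ is not a pole of $R_P$, and uniformly in $z$,
\begin{equation}\label{e:strip}
\|\chi R_P(z)\chi\|=h^{-1-\gamma/\lambda_*+o(1)}.
\end{equation}
\end{theorem}

\subsection{Earlier work, and the idea of the proof}
Logarithmic upper bounds were proved by Burq \cite{Bu04} for convex obstacles, by Christianson \cite{Ch} for a closed orbit, and by Nonnenmacher--Zworski \cite{NZ09} under a pressure condition. For normally hyperbolic trapping they are in \cite{WZ,NZ15,Dy16}. In two dimensions, the fractal uncertainty principle removed the pressure condition, in work of Bourgain--Dyatlov \cite{BD}, Vacossin \cite{Va1,Va2} and Tao \cite{Ta}. So the existence of a pole-free strip is not the new point of Theorem \ref{t:2}, although our proof does not assume it.

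In the other direction, Bony--Burq--Ramond \cite{BBR} proved a logarithmic lower bound near every trapped energy, and noted that its constant can be made explicit. Dyatlov--Waters \cite{DW} proved polynomial lower bounds below the real axis in terms of Lyapunov exponents. These do not match the known upper bounds. For instance, on convex co-compact hyperbolic surfaces, where $\lambda_*=1$, the upper bound of \cite{DZa,BD} has exponent $-1+2\nu+\e$. As far as we know, the sharp upper bounds in Theorems \ref{t:1} and \ref{t:2}, and the existence of the limit \eqref{e:main}, are new even for a single closed geodesic.

The main step (\S\ref{s:prop}) shows that the cutoff propagator is already small at time $(1+\e)T$. A wave which stays in a compact set for this long is, halfway through, within $h^{1/2-\e}$ of $K$. At that scale the flow is linear to sufficient accuracy, and an uncertainty principle applies after a further time $O(\e\ell)$. Localization to such neighborhoods of $K$ goes back to \cite{SZ,NZ15}, and the form of the uncertainty principle we use is from \cite{DJN}.

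In \S\ref{s:upper} we turn this time into a constant, using the Volterra inequality of \cite{GSW} for the powers of a contraction. Related abstract estimates appear in \cite{DS,We}. In \S\ref{s:lower} we place the extremizer of the Volterra operator along an escaping ray, as in \cite{GSW}. Superpositions of wave packets over logarithmic times were used similarly in \cite{EN}. Theorems \ref{t:1} and \ref{t:2} are deduced in \S\ref{s:appl}.

We do not treat boundaries or trapping with several unstable directions, and the width $\nu_0$ is not optimized.

\section{Geometry of the trapped set}\label{s:geom}

We write $B_R$ for $\{r<R\}$ and for its lift to $T^*M$. Let $\Gamma_+$ and $\Gamma_-$ be the sets of points of $\Sigma$ whose trajectories are bounded in the past and in the future respectively, so that $K=\Gamma_+\cap\Gamma_-$. Trajectories are straight lines in the ends. Hence, for $R>R_1$, a trajectory segment near $\Sigma$ with endpoints in $B_R$ stays in $B_R$.

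By \eqref{e:lambda} and the ergodic theorem, for $t\ge0$ and $\lambda'<\lambda_*$,
\begin{equation}\label{e:J}
c_{\lambda'}e^{\lambda't}\le\min_KJ_t\le e^{\lambda_*t}.
\end{equation}
Since the symplectic form is invariant, $E_0$ is symplectically orthogonal to $E_u\oplus E_s$. The form is therefore nondegenerate on $E_u\oplus E_s$, and $\|d\varphi_t|_{E_s}\|\asymp J_t^{-1}$. Let $E_c$ be the symplectic complement of $E_u\oplus E_s$ in $T(T^*M)$. It is invariant and $E_c\cap\ker dp=E_0$, so $d\varphi_t$ grows subexponentially on $E_c$. Consequently,
\begin{equation}\label{e:norm}
\|d\varphi_t(\rho)\|+\|d\varphi_{-t}(\varphi_t\rho)\|\le CJ_t(\rho),\qquad\rho\in K,\ t\ge0.
\end{equation}

The set $K$ is locally maximal. We use the following standard facts; see \cite{FH} for case (i) and \cite{HPS} for case (ii).
\begin{itemize}
\item Through each $\rho\in K$ pass local unstable and stable curves $W^u(\rho)$ and $W^s(\rho)$, which depend continuously on $\rho$.
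\item Near $K$, the set $\Gamma_+$ is a union of uniformly $C^1$ hypersurfaces of $\Sigma$, called leaves. Each point of $\Gamma_+$ close to $K$ lies on a leaf through a nearby $\rho\in K$, tangent at $\rho$ to $E_0\oplus E_u$. The same holds for $\Gamma_-$ with $E_s$. Nearby leaves of the two families meet transversally, in points of $K$.
\item In case (i), the leaves are uniformly $C^2$, the bundles $E_u,E_s$ are H\"older continuous, and the flow has bounded distortion along unstable and stable curves.
\end{itemize}

\subsection{Approach to the trapped set}
Put $d_\pm=\dist(\cdot,\Gamma_\pm)$. By transversality of the leaves,
\begin{equation}\label{e:distK}
\dist(\cdot,K)\le C(d_++d_-)\quad\text{on compact subsets of }T^*M.
\end{equation}

\begin{lemma}\label{l:contract}
For $\lambda'<\lambda_*$ and $R>R_1$ there are $t_0,C>0$ such that
\[
d_\pm(\varphi_{\pm t_0}\zeta)\le e^{-\lambda't_0}d_\pm(\zeta)+C|p(\zeta)|
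\]
whenever $\zeta,\varphi_{\pm t_0}\zeta\in B_R$ and $|p(\zeta)|$ is small.
\end{lemma}

\begin{proof}
We treat $d_+$. Fix $\lambda'<\lambda''<\lambda'''<\lambda_*$ and a large $t_1$. Let $\zeta\in\Sigma$ be close to $K$. A nearest point of $\Gamma_+$ lies on a leaf through a nearby $\rho\in K$. In coordinates on $\Sigma$ we can write $\zeta=\zeta'+v$, with $\zeta'$ on that leaf, $v$ parallel to $E_s(\rho)$, and $|v|\le Cd_+(\zeta)$. Since $\varphi_{t_1}\zeta'\in\Gamma_+$,
\[
d_+(\varphi_{t_1}\zeta)\le\big(Ce^{-\lambda'''t_1}+o(1)\big)d_+(\zeta),
\]
where $o(1)\to0$ as $\zeta$ approaches $K$. The factor is at most $e^{-\lambda''t_1}$ on some neighborhood $\mathcal N$ of $K$.

By compactness, a trajectory in $\Sigma\cap B_{R+1}$ of duration $t$ lies in $\mathcal N$, except during initial and final intervals of bounded length. On those intervals $d_+$ grows by at most a bounded factor. Hence $d_+(\varphi_t\zeta)\le Ce^{-\lambda''t}d_+(\zeta)$, which proves the lemma on $\Sigma$ for large $t_0$. A general $\zeta$ is within $C|p(\zeta)|$ of $\Sigma$.
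\end{proof}

\subsection{Gaps in the trapped set}

\begin{lemma}\label{l:escape}
The set $K$ contains no nontrivial unstable or stable arc. Moreover, for all $\kappa_0,R>0$ there is $t_*$ with the following property. For each $\rho\in K$, some $\zeta_*\in W^u(\rho)$ within distance $\kappa_0$ of $\rho$ satisfies $r(\varphi_{t_*}\zeta_*)>R$.
\end{lemma}

\begin{proof}
In case (ii) the first claim follows from transversality. In case (i), suppose that $K$ contains an unstable arc. Let $K'$ be the set of points of $K$ whose entire unstable curve lies in $K$. It is compact and invariant. It is nonempty, since it contains the forward limit set of any interior point of the arc.

The set $K'$ is a union of weak unstable leaves, so the union $\mathcal N$ of its local stable curves is a neighborhood of $K'$ in $\Sigma$. The sets $\varphi_t(\mathcal N)$ approach $K'$ uniformly as $t\to\infty$, and the flow preserves Liouville measure. Therefore $\mathcal N\setminus K'$ has measure zero, and the open set $\mathcal N^\circ\setminus K'$ is empty. Thus $K'$ is open and compact in $\Sigma$, which we have excluded. Stable arcs are handled in the same way.

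A point of $W^u(\rho)\setminus K$ lies in $\Gamma_+\setminus\Gamma_-$, so it escapes in forward time. The time $t_*$ is uniform by continuity of $W^u(\rho)$ and compactness of $K$.
\end{proof}

A set $X\subset\R$ is \emph{$\vartheta$-porous} if every bounded interval $I$ contains an interval of length $\vartheta|I|$ which misses $X$. This property is invariant under affine maps.

Fix finitely many coordinate charts covering the projection of $K$. For $\rho\in K$, use one of these charts to define affine functions $q^u_\rho,q^s_\rho$ on $T^*\R^n$ which vanish at $\rho$ and satisfy
\[
\ker dq^u_\rho=E_s\oplus E_c,\qquad\ker dq^s_\rho=E_u\oplus E_c,\qquad|dq^u_\rho|=1,\qquad\{q^s_\rho,q^u_\rho\}=1.
\]

\begin{lemma}\label{l:porous}
There are $\vartheta,\alpha,C>0$ with the following property. For each $\rho\in K$ there is a $\vartheta$-porous set $X_\rho$ such that, for small $\kappa$,
\[
q^u_\rho\big(K\cap B(\rho,\kappa)\big)\subset X_\rho+[-C\kappa^{1+\alpha},C\kappa^{1+\alpha}].
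\]
The same holds for $q^s_\rho$, with a $\vartheta$-porous set $Y_\rho$.
\end{lemma}

\begin{proof}
In case (ii), take $X_\rho=Y_\rho=\{0\}$ and $\alpha=1$.

In case (i), Lemma \ref{l:escape} and compactness show that an unstable arc of fixed small length which meets $K$ has a subarc, of length bounded below, missing $K$. Any shorter arc meeting $K$ can be flowed forward until it has that length. By bounded distortion, it too has a gap of proportional length. On a short piece of $W^u(\rho)$ the function $q^u_\rho$ is a uniformly bi-Lipschitz coordinate. Hence $X_\rho:=q^u_\rho(K\cap W^u(\rho))$ is uniformly porous.

A point of $K\cap B(\rho,\kappa)$ is joined to a point of $K\cap W^u(\rho)$ by a path of length $O(\kappa)$ in a leaf of $\Gamma_-$. Along this path the tangent plane of the leaf is within $O(\kappa^\alpha)$ of $(E_0\oplus E_s)(\rho)\subset\ker dq^u_\rho$. So $q^u_\rho$ changes by $O(\kappa^{1+\alpha})$. Reversing time gives the statement for $q^s_\rho$.
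\end{proof}

\section{The propagator just after time $T$}\label{s:prop}

Let $U(t)=e^{-itP/h}$. For $0\le\delta<1/2$, let $S_\delta$ be the usual class of symbols of order zero for which each derivative costs $h^{-\delta}$, uniformly on the ends; see \cite{Zw}. We call $\Phi$ \emph{microlocalized} in a set $S$ if $\Phi=\Op(a)\Phi+O(h^\infty)$ for some such symbol $a$ supported in $S$. In this section we prove the following.

\begin{proposition}\label{p:decay}
There are $\beta,\e_0>0$ with the following property. Let $0<\e\le\e_0$ and $\chi\in C_c^\infty(M)$. Let $a\in S_{\delta'}$, for some $\delta'<1/2$, be supported in a fixed compact set and in $\{|p|\le Ch^{1/2-\e}\}$. Then
\[
\|\Op(a)U(t)\chi\|\le Ch^{\beta\e},\qquad(1+2\e)T\le t\le C\ell.
\]
\end{proposition}

\subsection{Propagation along chains}
Fix $t_0>0$ and $\eta=h^{\delta_1}$ with $0<\delta_1<1/2$. A \emph{chain} is a sequence $\zeta_0,\dots,\zeta_m$, with $m\le C\ell$, such that
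\[
\dist(\zeta_{j+1},\varphi_{s_j}\zeta_j)\le\eta,\qquad|s_j|\le t_0.
\]

\begin{lemma}\label{l:chain}
Let $a_0,\dots,a_m$ lie in a bounded subset of $S_{\delta_1}$, with $a_0$ supported in a fixed compact set. Let $S$ be the set of endpoints of chains with the given steps $s_j$ and with $\zeta_j\in\supp a_j$. Then
\[
\Op(a_m)U(s_{m-1})\cdots\Op(a_1)U(s_0)\Op(a_0)
\]
is microlocalized in the $\eta$-neighborhood of $S$. In particular, it is $O(h^\infty)$ if there is no such chain. The last conclusion also holds if $a_m$, instead of $a_0$, is supported in a fixed compact set.
\end{lemma}

\begin{proof}
Put $S_0=\supp a_0$ and $S_{j+1}=\supp a_{j+1}\cap\{\dist(\cdot,\varphi_{s_j}S_j)\le\eta\}$, so that $S_m=S$. The function $p$ is bounded on these sets. Choose $b_j$, bounded in $S_{\delta_1}$, equal to $1$ near $S_j$ and supported in its $c\eta$-neighborhood. If $c$ is small, then $\supp a_{j+1}\cap\varphi_{s_j}(\supp b_j)\subset S_{j+1}$. Egorov's theorem for bounded times gives, uniformly in $j$,
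\[
(I-\Op(b_{j+1}))\Op(a_{j+1})U(s_j)\Op(b_j)=O(h^\infty).
\]
We may therefore insert the operators $\Op(b_j)$ one at a time. The total error is $mC^mO(h^\infty)=O(h^\infty)$. The last statement follows by taking adjoints.
\end{proof}

We use two elementary properties of chains. First, $p$ changes by $O(\ell\eta)$ along a chain. Second, in an end a chain stays within $o(1)$ of a straight line. So a chain near $\Sigma$, with steps of one sign and with endpoints in $B_R$, $R>R_1$, stays in $B_{R+o(1)}$.

\subsection{An uncertainty principle near $K$}
We use the fractal uncertainty principle of Bourgain--Dyatlov \cite{BD}, in the version for unbounded sets \cite[\S2.4]{DJN}. For each $\vartheta>0$ there is $\beta>0$ such that, for all $\vartheta$-porous $X,Y\subset\R$ and $0<\hbar<1$,
\begin{equation}\label{e:fup}
\big\|1_{X+[-C\hbar,C\hbar]}(y)\,1_{Y+[-C\hbar,C\hbar]}(\hbar D_y)\big\|_{L^2(\R)\to L^2(\R)}\le C'\hbar^\beta.
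\end{equation}
Here $C'$ depends only on $\vartheta$ and $C$. The cited statement concerns sets that are porous on scales $\hbar$ to $1$. It implies \eqref{e:fup}, because each set in \eqref{e:fup} is covered by boundedly many translates of a $\vartheta\hbar/3$-neighborhood, which is $\vartheta/3$-porous on those scales.

\begin{lemma}\label{l:core}
There are $\beta,\e_0>0$ with the following property. Let $0<\e\le\e_0$ and $\lambda_*/2\le\lambda'<\lambda_*$, and set
\[
\delta=\tfrac12-\e,\qquad\tau=3\e\ell/\lambda'.
\]
If $a_K\in S_\delta$ is supported within $Ch^\delta$ of $K$, then $\|\Op(a_K)U(\tau)\Op(a_K)\|\le Ch^{\beta\e}$.
\end{lemma}

\begin{proof}
The constants $C_0,C_1,C_2$ below depend only on $P$. We use chains with $t_0=1$ and $\eta=h^{1/2-\e/2}$. Since $\tau\le6\e\ell/\lambda_*$, we can choose $C_0$ so that the first two derivatives of $\varphi_t$ are $O(h^{-C_0\e})$ for $|t|\le\tau$ on bounded energy ranges. We also take $C_0$ large enough that jumps in a chain of duration $2\tau$ are amplified by $O(h^{-C_0\e})$, and that
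\begin{equation}\label{e:egorov}
U(-\tau)\Op(b)U(\tau)=\Op(b\circ\varphi_\tau)+O(h^{1-C_0\e})
\end{equation}
for $b$ in bounded subsets of $C_c^\infty(T^*M)$. This is Egorov's theorem for short logarithmic times \cite[\S11.4]{Zw}. Put
\[
\kappa=h^{1/2-(C_0+2)\e},\qquad\kappa_1=h^{-(C_0+1)\e}\kappa.
\]
Take $\e_0$ so small that $\kappa_1^{1+\alpha}\le h^\delta$, with $\alpha$ as in Lemma \ref{l:porous}.

\smallskip\noindent\emph{Step 1: reduction to one ball.}
Cover $\supp a_K$ by balls $B(\rho_i,\kappa)$ with $\rho_i\in K$ and with bounded overlap. Take a subordinate partition of unity $\phi_i$, varying on scale $\kappa$, and put
\[
Q_i=\Op(a_K)U(\tau)\Op(a_K)\Op(\phi_i).
\]
Suppose that $\dist(\rho_i,\rho_j)\ge4\kappa$. Then $Q_iQ_j^*=O(h^\infty)$, since the supports are disjoint. Also $Q_i^*Q_j=O(h^\infty)$ by Lemma \ref{l:chain}. Indeed, a chain which runs forward and then backward for time $\tau$ returns within $O(\ell\eta h^{-C_0\e})=o(\kappa)$ of its starting point. The number of balls is polynomial in $h^{-1}$, so the Cotlar--Stein lemma gives
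\[
\|\Op(a_K)U(\tau)\Op(a_K)\|\le C\max_i\|Q_i\|+O(h^\infty).
\]

Fix $i$, and write $\rho=\rho_i$, $\rho'=\varphi_\tau\rho$ and $\Phi=\Op(a_K)\Op(\phi_i)$. In the charts at $\rho$ and $\rho'$, we regard $U(\tau)$, with spatial cutoffs on both sides, as a contraction $\mathcal U$ on $L^2(\R^n)$. A hat denotes Weyl quantization in these charts.

By Lemma \ref{l:porous}, we can choose $b,c\in C_c^\infty(\R;[0,1])$, each of whose derivatives costs $h^{-\delta}$, with the following properties:
\begin{itemize}
\item $b(q^u_{\rho'})=1$ on $\supp a_K\cap B(\rho',2\kappa_1)$, and $c(q^s_\rho)=1$ on $\supp a_K\cap B(\rho,2\kappa)$;
\item $b$ and $c$ are supported in $[-C\kappa_1,C\kappa_1]$, and within $Ch^\delta$ of $X_{\rho'}$ and $Y_\rho$ respectively.
\end{itemize}
By Lemma \ref{l:chain}, $U(\tau)\Phi$ is microlocalized in $B(\rho',\kappa_1)$. For affine $q$, the Weyl quantization of $b(q)$ is exactly $b(\hat q)$. Therefore
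\begin{equation}\label{e:insert}
\|Q_i\|\le C\|b(\hat q^u_{\rho'})\,\mathcal U\Phi\|+O(h^\infty),\qquad\Phi=c(\hat q^s_\rho)\Phi+O(h^\infty).
\end{equation}

\smallskip\noindent\emph{Step 2: linearization.}
The splitting is invariant, so $d(q^u_{\rho'}\circ\varphi_\tau)(\rho)=\Lambda\,dq^u_\rho$ with $|\Lambda|\asymp J_\tau(\rho)$. By \eqref{e:J},
\[
C^{-1}h^{-3\e}\le|\Lambda|\le Ch^{-C_0\e}.
\]
On $B(\rho,4\kappa)$, Taylor's formula gives $q^u_{\rho'}\circ\varphi_\tau-\Lambda q^u_\rho=O(h^{-C_0\e}\kappa^2)$. For small $\e_0$, each derivative of this difference costs at most $\kappa^{-1}$. Apply \eqref{e:egorov} to $q^u_{\rho'}$ times a fixed cutoff near $\rho'$. We obtain
\begin{equation}\label{e:intertwine}
(\hat q^u_{\rho'}\,\mathcal U-\Lambda\,\mathcal U\hat q^u_\rho)\Phi'=O(h^{1-C_1\e})
\end{equation}
for every bounded $\Phi'$ microlocalized in $B(\rho,3\kappa)$.

The operator $e^{i\sigma\Lambda\hat q^u_\rho}$ is a phase space translation through distance $h|\sigma\Lambda|$. This distance is $o(\kappa)$ when $|\sigma|\le h^{-1/2}$. For such $\sigma$, Duhamel's formula and \eqref{e:intertwine} give
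\begin{align*}
\big(e^{i\sigma\hat q^u_{\rho'}}\mathcal U-\mathcal Ue^{i\sigma\Lambda\hat q^u_\rho}\big)\Phi
&=i\int_0^\sigma e^{i(\sigma-\sigma')\hat q^u_{\rho'}}(\hat q^u_{\rho'}\,\mathcal U-\Lambda\,\mathcal U\hat q^u_\rho)e^{i\sigma'\Lambda\hat q^u_\rho}\Phi\,d\sigma'\\
&=O(|\sigma|h^{1-C_1\e}).
\end{align*}
The Fourier transform of $b$ is $O(\kappa_1(1+h^\delta|\sigma|)^{-N})$ for every $N$. In particular, the range $|\sigma|>h^{-1/2}$ contributes $O(h^\infty)$ to the Fourier inversion formula. Hence
\[
b(\hat q^u_{\rho'})\,\mathcal U\Phi=\mathcal U\,b(\Lambda\hat q^u_\rho)\Phi+O(\kappa_1h^{-2\delta}h^{1-C_1\e}),
\]
and the error is $O(h^{1/2-C_2\e})$. Together with \eqref{e:insert}, this gives
\[
\|Q_i\|\le C\|b(\Lambda\hat q^u_\rho)\,c(\hat q^s_\rho)\|+O(h^{1/2-C_2\e}).
\]

\smallskip\noindent\emph{Step 3: rescaling.}
Since $\{q^s_\rho,q^u_\rho\}=1$, the pair $(\hat q^u_\rho,\hat q^s_\rho)$ is unitarily equivalent to $(x_1,hD_{x_1})$. Put $x_1=h^{1/2+\e}y$ and $\hbar=h^\e$, so that $hD_{x_1}=h^{1/2-2\e}\hbar D_y$. The first factor then confines $y$ to a neighborhood of a $\vartheta$-porous set, of width
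\[
Ch^\delta|\Lambda|^{-1}h^{-1/2-\e}\le C\hbar.
\]
The second factor confines $\hbar D_y$ to such a neighborhood, of width $Ch^\delta h^{-1/2+2\e}=C\hbar$. By \eqref{e:fup}, their product has norm $O(h^{\beta\e})$, where $\beta$ depends only on $\vartheta$. Finally, we decrease $\e_0$ so that $(C_2+\beta)\e_0\le1/2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:decay}}
Set $\lambda'=\lambda_*(1+\e)/(1+2\e)$, and let $\delta,\tau$ be as in Lemma \ref{l:core}. Since $2\delta\ell/\lambda'+\tau=(1+2\e)T$, we can write $t=s'+\tau+s$ with $s,s'\ge\delta\ell/\lambda'$.

Use chains with $\delta_1=\max(\delta',\frac12-\frac\e2)$. Take all steps, except at most three shorter ones, equal to the time $t_0$ of Lemma \ref{l:contract}. A chain from $\supp\chi$ to $\supp a$ stays in a fixed ball and in $\{|p|\le Ch^\delta\}$. Iterating Lemma \ref{l:contract} from each end, we find that its point at time $\sigma$ satisfies
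\[
d_+\le C(e^{-\lambda'\sigma}+h^\delta),\qquad d_-\le C(e^{-\lambda'(t-\sigma)}+h^\delta).
\]
By \eqref{e:distK}, the chain is within $Ch^\delta$ of $K$ at the times $s$ and $s+\tau$. Choose $a_K$ as in Lemma \ref{l:core}, equal to $1$ on a slightly larger neighborhood of $K$. Lemma \ref{l:chain} gives
\[
\Op(a)U(t)\chi=\Op(a)U(s')\Op(a_K)U(\tau)\Op(a_K)U(s)\chi+O(h^\infty),
\]
and Lemma \ref{l:core} finishes the proof.\qed

\section{Upper bounds}\label{s:upper}

\subsection{Reduction to a finite time}
Fix $R>R_1+1$ with $\supp\chi\subset B_R$, and fix $0<\e\le\e_0$. Choose cutoffs with values in $[0,1]$ such that
\[
\tilde\chi\in C_c^\infty(B_{R+1/2}),\quad\tilde\chi=1\text{ near }\overline{B_R},\qquad
\chi_1\in C_c^\infty(B_{R+2}),\quad\chi_1=1\text{ near }\overline{B_{R+1}}.
\]
Let $\psi\in C_c^\infty(\R;[0,1])$ equal $1$ on $[-1,1]$, and put
\[
A:=\Op\big(\tilde\chi\,\psi(p/h^{1/2-\e})\big).
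\]
Then $\|A\|\le1+o(1)$. We write $\|u\|_R$ for the norm in $L^2(B_R)$.

\begin{lemma}\label{l:reduce}
Let $|z|\le Ch$, $\Im z=-\gamma h\le0$ and $0\le t\le C\ell$. Let $f$ be supported in $B_R$, and let $u$ be an outgoing solution of $(P-z)u=hf$. Then
\[
\Big\|\tilde\chi u-iA\int_0^te^{isz/h}U(s)f\,ds\Big\|\le C\big(h^{1/2}+e^{\gamma t}\|AU(t)\chi_1\|\big)\big(\|u\|_R+\|f\|\big).
\]
\end{lemma}

\begin{proof}
Put $\mathcal E=\|u\|_R+\|f\|$ and $f_1=h^{-1}[P,\chi_1]u$, so that $(P-z)\chi_1u=h(f+f_1)$. Choose $\chi_0\in C_c^\infty(B_R)$ equal to $1$ near $\overline{B_{R_1}}$. The outgoing condition says that, on each end,
\[
(1-\chi_0)u=R_0(z)\big((1-\chi_0)hf-[P,\chi_0]u\big),
\]
where $R_0(z)$ is the outgoing resolvent of $-h^2\Delta-1$ on $\R^n$. Between cutoffs, $R_0(z)$ has norm $O(h^{-1})$ from $L^2$ to $H^2_h$, and it propagates wavefront sets only forward along free rays; see \cite{Bu02,DZw}. Together with interior ellipticity, this gives
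\[
\|\chi_1u\|+\|f_1\|\le C\mathcal E,\qquad f_1=\Op(b)f_1+O(h^\infty)\mathcal E,
\]
where $b$ is compactly supported in $\{r>R+1,\ x\cdot\xi>0\}$. No forward chain leads from $\supp b$ to $\supp\tilde\chi$. Hence $AU(s)f_1=O(h^\infty)\mathcal E$ for $0\le s\le t$.

Now apply $A$ to the identity
\[
\chi_1u=e^{itz/h}U(t)\chi_1u+i\int_0^te^{isz/h}U(s)(f+f_1)\,ds.
\]
The first term on the right contributes at most $Ce^{\gamma t}\|AU(t)\chi_1\|\mathcal E$, since the representation above also gives $\|u\|_{R+2}\le C\mathcal E$. On the left, an elliptic parametrix gives $\tilde\chi-A=Q(P-z)+O(h^\infty)$ with $\|Q\|\le Ch^{-1/2+\e}$. Therefore $\|\tilde\chi u-A\chi_1u\|\le Ch^{1/2}\mathcal E$.
\end{proof}

\subsection{The Volterra inequality for a contraction}
In \cite{GSW}, the square root of the density of a solution along a ray is bounded by the integral of the square root of the density of its source. Our times tend to infinity with $h^{-1}$. We therefore replace the densities by the mass lost at each application of a contraction.

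\begin{lemma}\label{l:volterra}
Let $Z$ be a contraction on a Hilbert space, and let $v=\sum_{j=0}^{N-1}Z^jy$. Then
\[
\|v\|\le\Big(\frac{2N}\pi+1\Big)\|y\|+2N\|Z^Ny\|.
\]
\end{lemma}

\begin{proof}
Put $D=(I-Z^*Z)^{1/2}$, $\alpha_j=\|DZ^jy\|$ and $m_j=\|DZ^jv\|$. Telescoping gives
\[
\sum_{j\ge0}\alpha_j^2\le\|y\|^2,\qquad\sum_{j\ge N}\alpha_j^2\le\|Z^Ny\|^2,\qquad\|v\|^2=\sum_{j<N}m_j^2+\|Z^Nv\|^2.
\]
For $j<N$,
\[
m_j\le\sum_{i=j}^{j+N-1}\alpha_i\le\alpha_j+\sum_{j<i<N}\alpha_i+\sqrt N\,\|Z^Ny\|.
\]
Let $\alpha(s)=\alpha_{\lfloor s\rfloor}$. For $t\in[j,j+1]$, the middle term is at most $\int_t^N\alpha(s)\,ds$. The Volterra operator on $L^2(0,N)$ has norm $2N/\pi$, so
\[
\Big(\sum_{j<N}m_j^2\Big)^{1/2}\le\Big(1+\frac{2N}\pi\Big)\|y\|+N\|Z^Ny\|.
\]
It remains to note that $\|Z^Nv\|\le N\|Z^Ny\|$.
\end{proof}

\subsection{The upper bound in \eqref{e:axis}}
Put $L_0=R+2$, $Z=\chi_1U(-L_0)$ and $N=\lceil(1+2\e)T/L_0\rceil$. Consider a backward chain near $\Sigma$ which starts in $B_{R+1/2}$ and reaches $\supp(1-\chi_1)$. It never returns to $B_{R+1/2}$, and after a further time $L_0$ it stays outside $B_{R+2}$. Telescoping and applying Lemma \ref{l:chain}, we obtain, for $j\le N$ and $0\le\sigma\le L_0$,
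\[
\tilde\chi U(-\sigma)\big(U(-jL_0)-Z^j\big)A^*=O(h^\infty),\qquad Z^NA^*=\chi_1U(-NL_0)A^*+O(h^\infty).
\]
By Proposition \ref{p:decay}, the second identity gives $\|Z^NA^*\|=O(h^{\beta\e})$. By the first identity and Lemma \ref{l:volterra},
\[
\Big\|A\int_0^{NL_0}U(s)\tilde\chi\,ds\Big\|\le L_0\Big\|\sum_{j<N}Z^jA^*\Big\|+O(h^\infty)\le\Big(\frac2\pi+o(1)\Big)(1+2\e)T.
\]
Apply Lemma \ref{l:reduce} with $z=0$ and $t=NL_0$. Its right side is $o(1)(\|u\|_R+\|f\|)$, so
\[
\|u\|_R\le\Big(\frac2\pi+o(1)\Big)(1+2\e)T\,\|f\|.
\]
Since $\e$ is arbitrary, this is the upper bound in \eqref{e:axis}.

\subsection{The upper bound in \eqref{e:strip}}
Put
\[
t_1=(1+2\e_0)T,\qquad\gamma_0=\frac{\lambda_*\beta\e_0}{2(1+2\e_0)},\qquad c_1=\tfrac12\min(1,\beta\e_0).
\]
For $\gamma\le\gamma_0$, Proposition \ref{p:decay} gives $e^{\gamma t_1}\|AU(t_1)\chi_1\|\le Ch^{c_1}$. Hence, by Lemma \ref{l:reduce},
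\begin{equation}\label{e:repr}
\tilde\chi u=iA\int_0^{t_1}e^{isz/h}U(s)f\,ds+O(h^{c_1})(\|u\|_R+\|f\|).
\end{equation}
If $f=0$, this forces $u=0$ on $B_R$, and hence everywhere by the outgoing condition. So $z$ is not a pole.

Take $\e=\e_0/m$ with $m$ a fixed large integer. For $0\le j<m$ and $(1+2j\e)T\le s\le(1+2j\e+2\e)T$, apply Proposition \ref{p:decay} with parameter $j\e$, or unitarity if $j=0$. Since $2\gamma_0\le\beta\lambda_*$, we find
\[
e^{\gamma s}\|AU(s)\chi_1\|\le Ch^{\beta j\e-\gamma(1+2j\e+2\e)/\lambda_*}\le Ch^{-\gamma(1+2\e)/\lambda_*}.
\]
Inserting this in \eqref{e:repr} gives
\begin{equation}\label{e:stripupper}
\|u\|_R\le C\ell\,h^{-\gamma(1+2\e)/\lambda_*}\|f\|,
\end{equation}
which proves the upper bound in \eqref{e:strip}.

\section{Lower bounds}\label{s:lower}

We follow a wave packet along a ray which stays near $K$ for almost the time $T$ and then escapes. Because the ray escapes, the packet does not interfere with itself. This is why the lower bounds hold for every small $h$, with no quantization condition.

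\subsection{A long-lived wave packet}
Fix a small $\e=\e_0/m$, and put $L=(1-4\e)T$. Let $A$ be as in \S\ref{s:upper}.

\begin{lemma}\label{l:packet}
There is a solution $v(t)=U(t)v(0)$, bounded in $L^2$, such that
\begin{equation}\label{e:inside}
\chi v(t)=v(t)+O(h^\infty),\qquad A^*v(t)=v(t)+O(h^\infty),\qquad0\le t\le L,
\end{equation}
and
\begin{equation}\label{e:corr}
\langle v(t+\sigma),v(t)\rangle=e^{-\sigma^2/4h}+O(h^\infty),\qquad t\in\R,\ |\sigma|\le C\ell.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:J}, there is $\rho\in K$ with $J_L(\rho)\le h^{-1+4\e}$. Choose $s\in[0,L]$ with $J_s(\rho)^2=J_L(\rho)$. Along this orbit, the expansion over any subinterval of $[0,s]$ or of $[s,L]$ is $O(h^{-1/2+2\e})$.

With $C$ as in \eqref{e:norm}, fix $t_0$ so large that $(2C)^{L/t_0}\le h^{-\e/4}$. Next, fix a small $\kappa_0$. Lemma \ref{l:escape} provides $\zeta_*\in W^u(\varphi_L\rho)$, within $\kappa_0$ of $\varphi_L\rho$, with $r(\varphi_{t_*}\zeta_*)>R+2$. Set
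\[
\zeta(t)=\varphi_{t-L}\zeta_*,\qquad t_e=L+t_*.
\]
For $t\le L$, the point $\zeta(t)$ is within $O(\kappa_0)$ of $\varphi_t\rho$. For $\kappa_0$ small, it therefore lies well inside $\{\chi=1\}$. Also, \eqref{e:norm} holds near it, for times at most $t_0$, with $2C$ in place of $C$.

Consider chains with $\eta=h^{1/2-\e/2}$ which start within $\eta$ of $\zeta(s)$ and run forward or backward in steps $t_0$. Sum the amplified jumps. For $0\le t\le t_e$, the distance of such a chain from $\zeta(t)$ is
\[
O\big(\ell\,\eta\,h^{-\e/4}h^{-1/2+2\e}\big)=O(h^\e).
\]
Along the chain, $p=O(\ell\eta)=o(h^{1/2-\e})$. After time $t_e$, the chain stays outside $B_{R+1}$.

Near any point of $\Sigma$, a microlocally unitary Fourier integral operator conjugates $P$ to $hD_{x_1}$; see \cite[Chapter 12]{Zw} and \cite[\S5]{GSW}. Finitely many such normal forms cover a neighborhood of $K$. Let $v(s)$ correspond, in one of them, to the normalized Gaussian coherent state centered at $\zeta(s)$. This center has $\xi_1=0$. The state is microlocalized within $\eta$ of $\zeta(s)$. By Lemma \ref{l:chain}, $v(t)$ is microlocalized near the chains just described, which proves \eqref{e:inside}.

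The left side of \eqref{e:corr} is independent of $t$. For $|\sigma|\le\sigma_0$, with $\sigma_0$ fixed and small, it is the overlap of a Gaussian with its translate by $\sigma$ in $x_1$, up to $O(h^\infty)$. This overlap is $e^{-\sigma^2/4h}$.

For $\sigma_0\le\sigma\le t_e$, take $t=t_e-\sigma$. The function $r$ increases along the part of $\zeta$ lying in the end, so $r(\zeta(t_e))-r(\zeta(t))\ge c>0$. The two states are thus microlocalized in separated sets. For $\sigma\ge t_e$, take $t=0$. Then $v(0)$ is microlocalized in $B_R$, and $v(\sigma)$ outside $B_{R+1}$. Negative $\sigma$ follow by complex conjugation.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:3}}
Let $F,G$ be functions on $[0,L]$ which are bounded and Lipschitz uniformly in $h$, and whose $L^2$ norms are bounded below. Set
\[
f=\chi\int_0^LF(t)v(t)\,dt,\qquad g=\chi\int_0^LG(t)v(t)\,dt,\qquad c_h=2\sqrt{\pi h}.
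\]
The function $c_h^{-1}e^{-\sigma^2/4h}$ is an approximate identity. By Lemma \ref{l:packet},
\[
\|f\|^2=(1+o(1))c_h\|F\|_{L^2}^2,\qquad\|g\|^2=(1+o(1))c_h\|G\|_{L^2}^2.
\]
Since $t_1>L+1$, the same lemma gives
\begin{multline}\label{e:pair}
c_h^{-1}\Big\langle A\int_0^{t_1}e^{isz/h}U(s)f\,ds,\;g\Big\rangle\\
=\iint_{0<t<t'<L}e^{i(t'-t)z/h}F(t)\overline{G(t')}\,dt\,dt'+O(h^{1/4}\ell^2e^{\gamma L}).
\end{multline}
Apply \eqref{e:repr} and \eqref{e:stripupper} to $u=hR_P(z)f$. Up to $O(h^\infty)$ we have $\chi f=f$ and $\chi g=g$. Writing $I(F,G)$ for the double integral in \eqref{e:pair}, we conclude that
\begin{equation}\label{e:lower}
h\|\chi R_P(z)\chi\|\ge(1-o(1))\frac{|I(F,G)|}{\|F\|_{L^2}\|G\|_{L^2}}-O\big(\ell^2h^{c_2-\gamma(1+2\e)/\lambda_*}\big).
\end{equation}
Here $c_2=\min(c_1,1/4)$ does not depend on $\e$.

For $z=0$, take $F(t)=\cos(\pi t/2L)$ and $G(t)=\sin(\pi t/2L)$. Then $\int_0^tF=(2L/\pi)G(t)$, so the quotient in \eqref{e:lower} equals $2(1-4\e)T/\pi$. Letting $\e\to0$ proves the lower bound in \eqref{e:axis}.

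For general $z$, let $F$ and $G$ be $e^{it\Re z/h}$ times fixed nonnegative bumps, placed in $[0,1]$ and $[L-1,L]$ respectively. The quotient is then at least $ce^{\gamma L}=ch^{-\gamma(1-4\e)/\lambda_*}$. This dominates the error in \eqref{e:lower} once $6\e\gamma_0<c_2\lambda_*$. Letting $\e\to0$ proves the lower bound in \eqref{e:strip}.\qed

\section{Application to the Laplacian}\label{s:appl}

\subsection{Proofs of Theorems \ref{t:1} and \ref{t:2}}
Take $h=k^{-1}$ and $P=-h^2\Delta_g-1$. The flow of $H_p$ on $S^*M$ has speed $2$, so its exponents are twice those of the unit speed flow. We have
\[
R(k-i\nu)=h^2R_P(-2i\nu h-\nu^2h^2).
\]
Theorem \ref{t:2} is therefore \eqref{e:strip} with $\gamma=2\nu$.

In the rest of this section, $\lambda(\mu)$ refers to the unit speed flow. Choose $\chi_0\in C_c^\infty(M;[0,1])$ equal to $1$ near $K$ and on $\supp\chi$. For $0<\e<1$, choose a smooth function $w>0$ which equals $(\chi^2+\e^2)^{1/2}$ on $\supp\chi_0$ and equals $1$ outside a compact set. The operator $P_w=w^{-1}Pw^{-1}$ belongs to the class of \S\ref{s:general}, and $R_{P_w}(0)=wR_P(0)w$.

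On $\Sigma$, the Hamilton vector field of $P_w$ is $w^{-2}H_p$. Thus its flow is a smooth time change of the geodesic flow. Such a change preserves (H), altering $E_u$ and $E_s$ only by multiples of $H_p$. The new invariant measures are $w^2\mu/\int w^2\,d\mu$, and their exponents are $2\lambda(\mu)/\int w^2\,d\mu$. So \eqref{e:axis} gives
\[
\lim_{k\to\infty}\frac k{\log k}\|\chi_0wR(k)w\chi_0\|=\frac1\pi\max_\mu\frac{\int(\chi^2+\e^2)\,d\mu}{\lambda(\mu)}.
\]
Replacing $\chi$ by $|\chi|$ does not change $\|\chi R(k)\chi\|$, and $\big|\chi_0w-|\chi|\big|\le\e$. Apply \eqref{e:axis} to $P$, with a fixed cutoff equal to $1$ on $\supp\chi_0$. It shows that
\[
\Big|\,\|\chi_0wR(k)w\chi_0\|-\|\chi R(k)\chi\|\,\Big|\le C\e\,\frac{\log k}k,
\]
with $C$ independent of $\e$. Letting $\e\to0$ proves \eqref{e:main}.\qed

\subsection{Recovering the instability of a closed geodesic}
By varying the cutoff in Theorem \ref{t:1}, one can isolate any closed geodesic, even inside a fractal trapped set.

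\begin{corollary}
Assume case \textup{(i)} of \textup{(H)}. Let $\mathcal C$ be a closed geodesic of length $|\mathcal C|$, and let $\Lambda_{\mathcal C}$ be the expanding eigenvalue of its Poincar\'e map. Let $\chi_j\in C_c^\infty(M;[0,1])$ decrease pointwise to $1_{\mathcal C}$. Then
\[
\lim_{j\to\infty}\ \lim_{k\to\infty}\frac k{\log k}\|\chi_jR(k)\chi_j\|=\frac{|\mathcal C|}{\pi\log|\Lambda_{\mathcal C}|}.
\]
\end{corollary}

\begin{proof}
Both oriented lifts of $\mathcal C$ have exponent $\lambda_{\mathcal C}=|\mathcal C|^{-1}\log|\Lambda_{\mathcal C}|$. Using the invariant measure on one of them in \eqref{e:main} gives the lower bound.

For the upper bound, let $\mu$ be a weak limit point of maximizing measures for the $\chi_j$. Since $\lambda$ is continuous and the $\chi_j$ decrease, the double limit is at most $\theta/(\pi\lambda(\mu))$, where $\theta$ is the mass of $\mu$ lying over $\mathcal C$. Any other geodesic meets $\mathcal C$ only at isolated times. By invariance, this mass is therefore carried by the two lifts of $\mathcal C$. Hence $\lambda(\mu)\ge\theta\lambda_{\mathcal C}$.
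\end{proof}

\end{document}
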